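\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak m}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bG}{\mathbf G}
\newcommand{\bm}{\mathbf m}
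\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[Cycling of Betti numbers]{Cycling of the Betti numbers of Frobenius powers over hypersurfaces in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Computations of Kustin and Ulrich suggest that, over a hypersurface in three variables, the resolutions of the Frobenius powers of the maximal ideal eventually cycle. We determine over which fields this is true for the graded Betti numbers. Over a finite field they cycle for every hypersurface and every homogeneous ideal of finite colength. Over an arbitrary field they cycle outside a set of exponents of density zero. In odd characteristic this exceptional set can be infinite, even for the maximal ideal of a reduced hypersurface, because the Betti numbers can detect the zeros of any power sum. As an application, we describe the Hilbert-Kunz function of an arbitrary plane curve and show that it need not be eventually quasi-polynomial.
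\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $k$ of characteristic $p>0$ and a nonzero form $f$ of degree $d\ge 1$, and write $\fm$ for the irrelevant ideal of $R=k[x,y,z]/(f)$. For a homogeneous $\fm$-primary ideal $I$ and $q=p^e$, let
\[
\cdots\to F_2(q)\to F_1(q)\to R\to 0
\]
be the minimal graded free resolution of $R/I^{[q]}$. We study how this resolution depends on $e$. The case of main interest is $I=\fm$, where Kustin and Ulrich noticed in examples that the tails appear to cycle; see \cite{KU} and the account in \cite{MRR}. Kustin, Rahmati, and Vraciu explained this for diagonal hypersurfaces \cite{KRV}. Miller, Rahmati, and R.G.\ \cite{MRR}, using an existence result of Camphire \cite{Cam}, proved that the graded Betti numbers are stable up to a shift for very general $f$ of even degree $d<p$. They asked what general principle is responsible.

In this paper we answer the question for arbitrary $f$. Different parts of a Betti table can move at different speeds (Example~\ref{xyz}), so we use the following terminology. The graded Betti numbers \emph{follow a linear pattern} on a set $E\subseteq\NN$ if for each $i$ there are finitely many rational numbers $\nu_{ij},b_{ij}$ such that
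\[
F_i(q)\cong\bigoplus_j R(-\nu_{ij}q-b_{ij})\qquad\text{for all } e\in E.
\]
They \emph{cycle} if, for some $N$, they follow a linear pattern on the large elements of each residue class modulo $N$. Density always means upper Banach density. Our first result, proved as Theorem~\ref{betti}, makes no assumption on $f$, $d$, or $p$.

\begin{thmA}
There are an integer $N\ge1$ and a set $Z\subseteq\NN$ of density zero such that, for each residue class $E$ modulo $N$, the graded Betti numbers of $R/I^{[q]}$ follow a linear pattern on $E\setminus Z$.

If $k$ is algebraic over $\FF_p$, then $Z$ can be taken to be finite, so the graded Betti numbers cycle.
\end{thmA}

At the exceptional exponents the length can only go up; see Theorem~\ref{hk}.

\begin{thmB}
One can choose $N$ and $Z$ in Theorem A so that for each class $E$ there is a quadratic polynomial $\chi_E$ with
\[
\ell(R/I^{[q]})\ge\chi_E(q)\qquad\text{for all large } e\in E,
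\]
and equality holds on $E\setminus Z$. Moreover, on $E\setminus Z$ the regularity of $R/I^{[q]}$ is a linear function of $q$.
\end{thmB}

One might expect the set $Z$ to be a defect of the proof. It is not: the observation of Kustin and Ulrich fails over larger fields. The following is Corollary~\ref{fail}.

\begin{thmC}
Let $k$ be an algebraically closed field of odd characteristic other than $\overline{\FF}_p$. There is a squarefree form $f$ for which the graded Betti numbers of $R/\fm^{[q]}$ do not cycle. Furthermore, there is no $N$ such that the Hilbert-Kunz function of $R$ is eventually a polynomial in $q$ on each residue class of $e$ modulo $N$.
\end{thmC}

Thus, among algebraically closed fields of odd characteristic $p$, cycling holds for all $f$ exactly over $\overline{\FF}_p$. We deduce Theorem C from the next result, proved as Theorem~\ref{detect}, which shows that these Betti numbers see the zeros of linear recurrences.

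\begin{thmD}
Let $k$ be algebraically closed of odd characteristic, and let
\[
u_j=c_1\lambda_1^j+\dots+c_s\lambda_s^j\qquad(c_i\in k,\ \lambda_i\in k^*).
\]
There are a squarefree form $f$ and integers $e_0,\tau\ge1$ with the following property. If the graded Betti numbers of $R/\fm^{[q]}$ follow a linear pattern on a set $E$, then the terms $u_j$ with $j\gg0$ and $e_0+\tau j\in E$ are either all zero or all nonzero.
\end{thmD}

In characteristic $p$ such zero sets can be infinite and sparse, as Lech first noticed \cite{Lec}; Derksen has classified them \cite{Der}.

The closest predecessors of Theorems A and B concern Hilbert-Kunz functions. Brenner \cite{Bre} proved that over $\overline{\FF}_p$ the Hilbert-Kunz function of a normal graded domain of dimension two is $e_{HK}q^2$ plus an eventually periodic term. His argument rests on Langer's theorem \cite{Lan} and on a finiteness principle going back to Lange and Stuhler \cite{LS}. For smooth curves over $\overline{\FF}_p$, Theorem A is implicit in that argument. Trivedi \cite{Tri} and Monsky \cite{Mon} studied irreducible plane curves, and Monsky and Teixeira \cite{MT} studied the rings defined by $z^a-g(x,y)$ over finite fields.

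We prove Theorem A by following Brenner's strategy and adding two ingredients. The first is a normalization of the Frobenius pullbacks of the syzygy bundle that keeps them in one bounded family, even on a reducible or nonreduced curve. The second is the observation that Frobenius then acts continuously on a Noetherian space, so that a theorem of Bell, Ghioca, and Tucker \cite{BGT} applies. This is the general principle behind the cycling.

For Theorem D we construct a family of rank two bundles on the curve $z^{w+1}=x^wy-xy^w$, with $w$ a power of $p$, on which Frobenius acts periodically, and we read off the action on finitely many fibers. The first positive dimensional families of Frobenius periodic bundles that we know of are due to Laszlo \cite{Las}. Individual periodic bundles on Fermat curves appear in \cite{BK,KRV}. Our construction is written entirely in terms of binary forms.

The curves in Theorem C are unions of an integral curve and some lines. We do not know whether $Z$ can be infinite for an integral curve, or when $p=2$.

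The paper is organized as follows. Section~\ref{sec:prelim} collects preliminaries. In Section~\ref{sec:curves} we prove the key technical result on Frobenius pullbacks, and in Section~\ref{sec:powers} we deduce Theorems A and B. Section~\ref{sec:gaps} encodes power sums in syzygies of binary forms, and Section~\ref{sec:fail} contains the proofs of Theorems C and D. We end with examples in Section~\ref{sec:examples}.

Throughout, $q=p^e$, and $H_M$ denotes the Hilbert series of a graded module $M$ in the variable $t$. Extending the field changes neither Betti numbers nor Hilbert series, so from now on $k$ is algebraically closed.

\section{Models and Noetherian dynamics}\label{sec:prelim}

In this section we introduce a way of recording linear patterns and recall the results that we quote.

\begin{dfn}
A \emph{model} is a finite sum
\[
\Theta_q=\sum_\nu t^{\nu q}Q_\nu(t)
\]
over distinct rational numbers $\nu$, where each $Q_\nu$ is a Laurent series with integer coefficients in some root of $t$ and does not depend on $q$. The model is \emph{finite} if each $Q_\nu$ is a Laurent polynomial. A sequence of series $H_e$ \emph{follows} the model on $E\subseteq\NN$ if $H_e=\Theta_q$ for all $e\in E$. Inequalities between series are meant coefficientwise.
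\end{dfn}

\begin{lem}\label{finite}
Suppose that $H_e$ follows a model on an infinite set $E$, and that for $e\in E$ the coefficients of $H_e$ are nonnegative with sum at most $C$. Then the model is finite and has nonnegative coefficients.
\end{lem}

\begin{proof}
Let $\nu$ be the smallest index. Given $b$, for large $e\in E$ the series $H_e$ and $t^{\nu q}Q_\nu$ agree in degrees at most $\nu q+b$. So the coefficients of $Q_\nu$ are nonnegative integers with sum at most $C$, and $Q_\nu$ is a Laurent polynomial. For large $e\in E$ the series $H_e-t^{\nu q}Q_\nu$ again satisfies the hypothesis, and we conclude by induction.
\end{proof}

We use the following result of Bell, Ghioca, and Tucker \cite[Theorem 1.4]{BGT}.

\begin{thm}\label{bgt}
Let $\Phi$ be a continuous self-map of a Noetherian topological space, let $x$ be a point, and let $Y$ be a closed subset. Then $\{j\in\NN\mid\Phi^j(x)\in Y\}$ is a union of finitely many arithmetic progressions and a set of density zero.
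\end{thm}

\begin{cor}\label{dynamics}
Let $\mathcal A$ be a family of functions $\NN\to\NN$ such that $j\mapsto\theta(j+1)$ is in $\mathcal A$ whenever $\theta$ is. Assume that there is a map from $\NN$ to a Noetherian space $T$ such that each $\theta\in\mathcal A$ is the pullback of an upper semicontinuous function $T\to\NN$.

Then for each $\theta\in\mathcal A$ there is an $N$ with the following property. For each residue class modulo $N$ there is an integer $\theta^\circ$ such that $\theta(j)\ge\theta^\circ$ for all large $j$ in the class, with equality outside a set of density zero.
\end{cor}

\begin{proof}
Give $\NN$ the coarsest topology in which all the sets $\{\theta\ge v\}$, for $\theta\in\mathcal A$, are closed. It is coarser than the topology induced from $T$, so it is Noetherian, and $j\mapsto j+1$ is continuous.

Fix $\theta$. It is bounded because $T$ is Noetherian. Apply Theorem~\ref{bgt} to the finitely many sets $\{\theta\ge v\}$, and let $N$ be a common multiple of the differences of the progressions that occur. Each of these sets either contains all large elements of a given class modulo $N$ or meets it in a set of density zero. Take $\theta^\circ$ to be the largest $v$ for which the first alternative holds.
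\end{proof}

\begin{rmk}\label{langer}
Write $\Fr$ for the absolute Frobenius morphism. A bundle on a smooth projective curve is \emph{strongly semistable} if all its Frobenius pullbacks are semistable. By \cite[Theorem 2.7]{Lan}, every bundle has a Frobenius pullback whose Harder-Narasimhan quotients are strongly semistable. Further pullbacks multiply the differences of their slopes by $p$. Once these differences exceed $2g-2$, where $g$ is the genus, the filtration splits by Serre duality. So every sufficiently high Frobenius pullback is a direct sum of strongly semistable bundles.

We also use the standard fact that the semistable bundles of given rank and degree form a bounded family. In particular, only finitely many of them are defined over a given finite field.
\end{rmk}

\section{Frobenius pullbacks on arbitrary curves}\label{sec:curves}

Let $X\subseteq\PP^n_k$ be a closed subscheme of pure dimension one, and let $\cV$ be a vector bundle on $X$. Call a coherent sheaf \emph{pure} if it has no nonzero subsheaf of finite length. For a pure sheaf $\cG$ set
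\[
H_e(\cG)=\sum_{m\in\ZZ}h^0\big(X,\Fr^{e*}\cV\otimes\cG(m)\big)\,t^m .
\]
This section is devoted to the proof of the following theorem.

\begin{thm}\label{key}
There are an integer $N$ and, for each residue class $E$ modulo $N$, a model $\Theta_q$ such that $H_e(\cG)\ge\Theta_q$ for all large $e\in E$, with equality outside a set of density zero. If $k=\overline{\FF}_p$, then equality holds for all large $e\in E$.
\end{thm}

We begin with some reductions. Choose $e_1$ so that the $p^{e_1}$-th power of every nilpotent local section of $\cO_X$ vanishes. Then $\cG_c=\Fr^{e_1}_*(\cG(c))$ is a pure sheaf on $X_{\mathrm{red}}$. Since $k$ is perfect, $\Fr_*$ preserves $h^0$, and the projection formula gives
\[
H_e(\cG)(t)=\sum_{0\le c<p^{e_1}}t^c\,H_{e-e_1}(\cG_c)(t^{p^{e_1}}).
\]
So we may assume that $X$ is reduced. Let $\pi\colon\widetilde X\to X$ be the normalization.

We may also replace $\cV$ by a Frobenius pullback. By Remark~\ref{langer} we can therefore assume that
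\[
\pi^*\cV=\cE^1\oplus\dots\oplus\cE^l,
\]
where, on each component $Y$ of $\widetilde X$, the bundle $\cE^i$ is zero or strongly semistable of slope $-\nu_i\deg\cO_Y(1)$. Here $\nu_1<\dots<\nu_l$ are rational numbers, and we can assume that their denominators are prime to $p$. Choose $N_0\ge1$ with $(p^{N_0}-1)\nu_i\in\ZZ$ for all $i$. Replacing $\cV$ by $\Fr^{c*}\cV$ for $0\le c<N_0$, we see that it is enough to treat the exponents $e=jN_0$.

\begin{ntn}
Let $C\subseteq X$ and $D\subseteq\widetilde X$ be the finite subschemes defined by the conductor. Fix a hyperplane section $L\subseteq X$ that is finite and disjoint from $C$.

A \emph{split bundle} is a vector bundle $\cW$ on $X$ together with a decomposition $\pi^*\cW=\cW^1\oplus\dots\oplus\cW^l$. Note that $\cW$ itself decomposes in this way on $X\setminus C$.

A \emph{test} is a tuple $\bG=(\cG_1,\dots,\cG_l)$ of coherent sheaves on $X$ together with compatible identifications of their restrictions to $X\setminus L$. We define $\cW\otimes\bG$ by gluing $\cW\otimes\cG_1$ on $X\setminus L$ to $\bigoplus_i\cW^i\otimes\cG_i$ on $X\setminus C$.

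For $\bm\in\ZZ^l$ let $\bG(\bm)$ be the test with entries $\cG_i(m_iL)$. A single sheaf is regarded as a test with equal entries. In particular, $\cW(\bm)=\cW\otimes\cO_X(\bm)$ is a split bundle. Frobenius is the identity on the underlying space, so the usual formulas hold:
\[
\Fr^*(\cW(\bm))=(\Fr^*\cW)(p\bm),\qquad
\Fr_*\big((\Fr^*\cW)\otimes\bG\big)=\cW\otimes\Fr_*\bG .
\]
Set $\boldsymbol\nu=(\nu_1,\dots,\nu_l)$ and, for $e=jN_0$, define
\[
\cW_j=(\Fr^{e*}\cV)\big((q-1)\boldsymbol\nu\big),\qquad
\theta_{\bG}(j)=h^0(\cW_j\otimes\bG).
\]
On each component, $\cW_j^i$ is semistable and has the same rank and degree as $\cE^i$. With $\mathbf c=(p^{N_0}-1)\boldsymbol\nu$ we have
\begin{equation}\label{recursion}
\cW_{j+1}=(\Fr^{N_0*}\cW_j)(\mathbf c).
\end{equation}
\end{ntn}

\begin{lem}\label{tests}
The functions $\theta_{\bG}$, as $\bG$ ranges over all tests, satisfy the hypotheses of Corollary~\ref{dynamics}. If $k=\overline{\FF}_p$, they are eventually periodic.
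\end{lem}

\begin{proof}
By \eqref{recursion} and the projection formula, $\theta_{\bG}(j+1)=\theta_{\bG'}(j)$ for the test $\bG'=\Fr^{N_0}_*(\bG(\mathbf c))$. So the family is closed under the shift.

By boundedness there are a $k$-scheme $T'$ of finite type and bundles on $\widetilde X\times T'$ whose fibers include all the tuples $(\cW_j^1,\dots,\cW_j^l)$. Let $T\to T'$ be the scheme of trivializations of their direct sum along $D$. It is again of finite type. Patching with the trivial bundle on $C$, as in \cite[\S2]{Mil}, gives a family of split bundles on $X$ parametrized by $T$. Each $\cW_j$ is a member, since it is free on $C$. The tensor product of this family with a test is flat over $T$. Hence $\theta_{\bG}$ is the pullback of an upper semicontinuous function on $T$.

If $k=\overline{\FF}_p$, then $X$, the components of $\widetilde X$, the divisor $L$, and the split bundle $\cV$ are defined over a finite field $k_0$. So is every $\cW_j$. Over $k_0$ there are finitely many possibilities for the bundles $\cW^i_j$, and for each of them finitely many trivializations along $D$. Thus two of the split bundles $\cW_j$ are isomorphic, and the sequence is eventually periodic by \eqref{recursion}.
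\end{proof}

The next lemma shows that finitely many tests suffice for a given $\cG$.

\begin{lem}\label{truncate}
There are integers $B\ge0$ and $\rho_1,\dots,\rho_l$ such that for all $j$ and $\bm$
\[
\theta_{\cG(\bm)}(j)=\theta_{\cG(\overline\bm)}(j)+\sum_i\rho_i\max(m_i-B,0),
\]
where $\overline m_i$ is the integer in $[-B,B]$ closest to $m_i$. Moreover, $\theta_{\cG(-B,\dots,-B)}=0$.
\end{lem}

\begin{proof}
Let $\widetilde\cG$ be $\pi^*\cG$ modulo torsion. As $\cG$ is pure, $\pi_*(\widetilde\cG(-D))\subseteq\cG\subseteq\pi_*\widetilde\cG$. Therefore
\[
\bigoplus_i\pi_*\big(\cW^i_j\otimes\widetilde\cG(m_iL-D)\big)
\subseteq\cW_j\otimes\cG(\bm)\subseteq
\bigoplus_i\pi_*\big(\cW^i_j\otimes\widetilde\cG(m_iL)\big),
\]
and these inclusions are equalities near $L$. On each component, $\cW^i_j$ is semistable of slope independent of $j$, and $\widetilde\cG$ has a filtration by line bundles. So there is a $B$ such that, for all $i$ and $j$,
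\[
H^0\big(\cW^i_j\otimes\widetilde\cG(mL)\big)=0\ \text{ if }m\le-B,\qquad
H^1\big(\cW^i_j\otimes\widetilde\cG(mL-D)\big)=0\ \text{ if }m\ge B.
\]

If $m_i\le-B$, then the $i$-th component of every global section of $\cW_j\otimes\cG(\bm)$ is zero. Lowering $m_i$ further does not change $h^0$. This also proves the last assertion.

If $m_i\ge B$, then raising $m_i$ by one enlarges the sheaf by a quotient of length $\rho_i=\ell(\cE^i\otimes\widetilde\cG|_L)$. The global sections of the subsheaf $\pi_*(\cW^i_j\otimes\widetilde\cG((m_i+1)L-D))$ already map onto this quotient. So $h^0$ increases by exactly $\rho_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Apply Lemma~\ref{tests} and Corollary~\ref{dynamics} to the finitely many tests $\cG(\bm)$ with $\bm\in[-B,B]^l$, using a common modulus. Fix a residue class of $j$, and let $\theta^\circ(\bm)$ be the resulting values. For $e=jN_0$ we have
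\[
\Fr^{e*}\cV\otimes\cG(m)=\cW_j\otimes\cG(\bm)\qquad\text{with } m_i=m-(q-1)\nu_i.
\]
By Lemma~\ref{truncate}, for large $j$ in the class the coefficient of $t^m$ in $H_e(\cG)$ is at least
\begin{equation}\label{generic}
\theta^\circ(\overline\bm)+\sum_i\rho_i\max(m_i-B,0).
\end{equation}
Equality holds for all $m$ at once when $j$ is outside a set of density zero. This set is finite if $k=\overline{\FF}_p$.

It remains to see that the numbers \eqref{generic} are the coefficients of a model. For $c\in\ZZ$ put
\begin{align*}
\vartheta_i(c)={}&\theta^\circ(B,\dots,B,\overline c,-B,\dots,-B)-\theta^\circ(B,\dots,B,-B,-B,\dots,-B)\\
&+\rho_i\max(c-B,0),
\end{align*}
where $\overline c$ is in the $i$-th place. This vanishes for $c\le-B$. For large $q$ we have $m_i-m_{i+1}>2B$ for all $i$. Hence the sum $\sum_i\vartheta_i(m_i)$ telescopes to \eqref{generic}. So we can take
\[
\Theta_q=\sum_i t^{\nu_iq}\sum_c\vartheta_i(c)\,t^{c-\nu_i}.\qedhere
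\]
\end{proof}

\section{Application to Frobenius powers}\label{sec:powers}

We return to $R=k[x,y,z]/(f)$ and a homogeneous $\fm$-primary ideal $I$.

\begin{ntn}
The minimal number of generators of $I^{[q]}$ does not increase with $e$. After replacing $I$ by a Frobenius power, we may assume that $I=(f_1,\dots,f_\mu)$ and that $f_1^q,\dots,f_\mu^q$ generate $I^{[q]}$ minimally for every $q$. Put $d_i=\deg f_i$ and $X=\operatorname{Proj}R$, and let
\[
\cV=\ker\Big(\bigoplus_i\cO_X(-d_i)\to\cO_X\Big)
\]
be the syzygy bundle. Since $R$ has depth two, the module of syzygies of $f_1^q,\dots,f_\mu^q$ is
\[
M_e=\bigoplus_m H^0\big(X,\Fr^{e*}\cV(m)\big).
\]
It is maximal Cohen-Macaulay of multiplicity $(\mu-1)d$, and its minimal resolution is $\cdots\to F_3(q)\to F_2(q)$. By Eisenbud's theorem \cite[Theorem 6.1]{Eis},
\begin{equation}\label{periodic}
F_{i+2}(q)\cong F_i(q)(-d)\qquad\text{for } i\ge3.
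\end{equation}
\end{ntn}

\begin{thm}\label{betti}
There are an integer $N$ and a set $Z$ of density zero, finite if $k=\overline{\FF}_p$, such that the graded Betti numbers of $R/I^{[q]}$ follow a linear pattern on $E\setminus Z$ for each residue class $E$ modulo $N$.
\end{thm}

\begin{proof}
The claim is clear for $F_1(q)=\bigoplus R(-qd_i)$. By \eqref{periodic} it remains to treat $\Tor^R_i(M_e,k)$ for $i=0,1,2$.

Let $G_\bullet$ be the minimal graded free resolution of $k$ over $R$. Its sheafification $\cG_\bullet$ is an exact complex of vector bundles on $X$. So the kernels $\cK_i=\ker(\cG_i\to\cG_{i-1})$, where $\cK_0=\cG_0$, are vector bundles. By left exactness of global sections, the $i$-th module of cycles of $M_e\otimes G_\bullet$ has Hilbert series $H_e(\cK_i)$. Consequently
\[
H_{\Tor_i^R(M_e,k)}=H_e(\cK_i)+H_e(\cK_{i+1})-H_e(\cG_{i+1}).
\]
Apply Theorem~\ref{key} to the finitely many bundles that occur for $i\le2$. We obtain $N$ and $Z$ such that these three series follow models on each set $E\setminus Z$.

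The number of generators of a maximal Cohen-Macaulay module is at most its multiplicity. Applying this to $M_e$ and its successive syzygies gives
\[
\dim_k\Tor^R_i(M_e,k)\le(\mu-1)d^{i+1}.
\]
By Lemma~\ref{finite} the three models are finite with nonnegative coefficients. This is the required linear pattern.
\end{proof}

\begin{thm}\label{hk}
One can choose $N$ and $Z$ in Theorem~\ref{betti} so that the following holds. For each class $E$ there is a finite model $\Xi_q$ such that, for all large $e\in E$, the quotient $\Psi_q=\Xi_q/(1-t)^2$ is a Laurent polynomial and
\[
H_{R/I^{[q]}}\ge\Psi_q,
\]
with equality for $e\in E\setminus Z$. The number $\chi_E(q)=\Psi_q(1)$ is a quadratic polynomial in $q$, and on $E\setminus Z$ the regularity of $R/I^{[q]}$ is a linear function of $q$.
\end{thm}

\begin{proof}
We have
\[
H_{R/I^{[q]}}=\Big(1-\sum_i t^{qd_i}\Big)H_R+H_e(\cO_X).
\]
Define $\Psi_q$ by replacing $H_e(\cO_X)$ with its model $\Theta_q$ from Theorem~\ref{key}. This gives the inequality and the cases of equality.

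The series $(1-t)^2H_{M_e}$ is the Hilbert series of an Artinian reduction of $M_e$, which has length $(\mu-1)d$. By Lemma~\ref{finite}, the model $(1-t)^2\Theta_q$ is finite. Hence so is
\[
\Xi_q=(1-t)^2\Psi_q=\sum_i a_i\,t^{\nu_iq+b_i}.
\]
For $e\in E\setminus Z$ it vanishes to order two at $t=1$. That is, $\sum a_i=0$ and $\sum a_i(\nu_iq+b_i)=0$. These equations are linear in $q$, so they hold for all $q$. Thus $\Psi_q$ is a Laurent polynomial for all large $e\in E$, and
\[
\Psi_q(1)=\tfrac12\sum_i a_i(\nu_iq+b_i)^2 .
\]
The leading coefficient is the Hilbert-Kunz multiplicity of $I$, which is positive. Finally, on $E\setminus Z$ the regularity is $\deg\Xi_q-2$, and this is linear in $q$ once $e$ is large. We add the finitely many small exponents to $Z$.
\end{proof}

\begin{rmk}
The hypersurface hypothesis was needed only for \eqref{periodic}. For any standard graded Cohen-Macaulay ring of dimension two, the same proofs give Theorem B, and they give Theorem A in any bounded range of homological degrees.
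\end{rmk}

\section{Syzygy gaps and power sums}\label{sec:gaps}

For the rest of the paper, except in Example~\ref{xyz}, the characteristic is odd. We set $S=k[x,y]$, and for a form $\omega\in S$ and $\theta\in k$ we write $\omega(\theta)$ for $\omega(\theta,1)$.

\begin{dfn}
Let $\omega_1,\omega_2,\omega_3\in S$ be nonzero forms without a common factor. Their module of syzygies is free, with two generators whose degrees $m_1\le m_2$ add up to $\sum\deg\omega_i$. Thus
\begin{equation}\label{numerator}
(1-t)^2H_{S/(\omega_1,\omega_2,\omega_3)}=1-\sum_i t^{\deg\omega_i}+t^{m_1}+t^{m_2}.
\end{equation}
As in \cite{MT}, we call $\delta(\omega_1,\omega_2,\omega_3)=m_2-m_1$ the \emph{syzygy gap}.
\end{dfn}

\begin{ntn}
Given a power $w$ of $p$, let $\sigma$ be the $k$-algebra endomorphism of $S$ with $\sigma(x)=x^w$ and $\sigma(y)=y^w$. Put
\[
\gamma=x^wy-xy^w,\qquad n_j=\frac{w^{2j}-1}{w+1}.
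\]
A form is divisible by $\gamma$ exactly when it vanishes on $\FF_w^2$. Also $\sigma$ does not change the values of a form on $\FF_w^2$.

Let $A$ be a $2\times2$ matrix of forms of degree $(w+1)/2$ with $\det A=\gamma$. Then $\sigma(A)\adj(A)$ vanishes on $\FF_w^2$. Hence
\[
T=\sigma(A)A^{-1}
\]
is a matrix of forms of equal degree, with $\det T=\gamma^{w-1}$. Set $T_0=1$ and $T_j=\sigma^2(T_{j-1})\,T$. Since $n_j=w^2n_{j-1}+w-1$, we have $\det T_j=\gamma^{n_j}$.
\end{ntn}

The following lemma is the Frobenius periodicity mentioned in the introduction.

\begin{lem}\label{period}
Let $\phi=(\phi_1,\phi_2)$ be a row of coprime forms of equal degree with $\phi A\equiv0\pmod\gamma$. Then for every $j\ge0$
\[
\{v\in S^2\mid\sigma^{2j}(\phi)\,v\in(\gamma^{n_j})\}=T_jS^2 .
\]
\end{lem}

\begin{proof}
We show by induction that $\sigma^{2j}(\phi)T_j=\gamma^{n_j}\psi_j$ for a row of forms $\psi_j$ with $\psi_jA\equiv0\pmod\gamma$. Take $\psi_0=\phi$.

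Given $\psi_{j-1}$, the row $\sigma(\psi_{j-1})A$ vanishes on $\FF_w^2$, so it equals $\gamma\psi$ for some row $\psi$. Applying $\sigma$ gives $\sigma^2(\psi_{j-1})\sigma(A)=\gamma^w\sigma(\psi)$. Therefore
\[
\sigma^{2j}(\phi)T_j=\gamma^{w^2n_{j-1}}\sigma^2(\psi_{j-1})\,\sigma(A)A^{-1}
=\gamma^{n_j}\,\sigma(\psi)\adj(A).
\]
The row $\psi_j=\sigma(\psi)\adj(A)$ satisfies $\psi_jA=\gamma\,\sigma(\psi)$, which completes the induction.

So the columns of $T_j$ lie in the module on the left. Up to a shift, that module is the module of syzygies of $\sigma^{2j}(\phi_1),\sigma^{2j}(\phi_2),\gamma^{n_j}$. It has a basis of two vectors whose degrees add up to $\deg\gamma^{n_j}$. The columns of $T_j$ are independent and their degrees have the same sum, so they also form a basis.
\end{proof}

\begin{prp}\label{gap}
Let $u_j=c_1\lambda_1^j+\dots+c_s\lambda_s^j$ with $c_i\in k$ and $\lambda_i\in k^*$. There exist
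\begin{itemize}
\item a power $w$ of $p$,
\item a squarefree form $\eta$ prime to $\gamma$, and
\item a nonzero row $\phi_P\in k^2$ for each zero $P\in\PP^1$ of $\gamma\eta$
\end{itemize}
with the following property. If $\phi_1,\phi_2$ are coprime forms of equal degree and $(\phi_1,\phi_2)(P)$ is proportional to $\phi_P$ for each $P$, then for $Q=w^{2j}$
\[
\delta(\phi_1^Q,\phi_2^Q,\gamma^{n_j}\eta)=
\begin{cases}2&\text{if }u_j=0,\\0&\text{if }u_j\ne0.\end{cases}
\]
\end{prp}

\begin{proof}
We may assume $s\ge2$. Put $\lambda_i=1$ for $s<i\le2s-2$. Take $w\ge16s$, and choose $\theta_1,\dots,\theta_{2s-2}\in\FF_{w^2}\setminus\FF_w$ so that the $4s-4$ elements $\theta_i,\theta_i^w$ are distinct. Set
\[
\eta=\prod_i(x-\theta_iy),\qquad\Delta=\eta\prod_i(x-\theta_i^wy).
\]

First we construct $A$. Choose $\kappa_i$ with $\kappa_i^2=-1/\lambda_i$. Since $(w+1)/2>2\deg\Delta$, there are forms $A_{11},A_{22}$ of degree $(w+1)/2$ with
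\[
A_{11}(\theta_i)=1,\qquad A_{11}(\theta_i^w)=\kappa_i,\qquad A_{11}A_{22}\equiv\gamma\pmod{\Delta^2}.
\]
Binary forms are products of linear forms. So we can write $A_{11}A_{22}-\gamma=A_{12}A_{21}$, where $A_{12}$ and $A_{21}$ are multiples of $\Delta$ of degree $(w+1)/2$. The matrix $A=(A_{ij})$ has determinant $\gamma$ and is diagonal at the points $\theta_i$ and $\theta_i^w$. As $\gamma(\theta_i^w)=-\gamma(\theta_i)$, we get
\[
T(\theta_i)=A(\theta_i^w)A(\theta_i)^{-1}=\kappa_i\diag(1,\lambda_i).
\]
Since $\theta_i^{w^2}=\theta_i$, it follows that $T_j(\theta_i)=\kappa_i^j\diag(1,\lambda_i^j)$.

Next we choose the rows. For a zero $P$ of $\gamma$, take $\phi_P\ne0$ with $\phi_PA(P)=0$. Let $\varpi=\prod_{i>s}(x-\theta_iy)$. At $\theta_i$ take the row $(0,1)$ if $i>s$. If $i\le s$, take $(1,-b_i)$, where
\[
b_i=\frac{c_i}{\varpi(\theta_i)}\prod_{i'\le s,\ i'\ne i}(\theta_i-\theta_{i'}).
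\]

Now let $\phi=(\phi_1,\phi_2)$ be as in the statement, so that $\phi A\equiv0\pmod\gamma$. The ring automorphism of $S$ that raises coefficients to the $Q$-th power fixes $\gamma$ and $\eta$ and takes $\sigma^{2j}(\phi_i)$ to $\phi_i^Q$. So we may compute the gap with $\sigma^{2j}(\phi)$ in place of $(\phi_1^Q,\phi_2^Q)$. By Lemma~\ref{period}, the module of syzygies is, up to a shift,
\[
\Lambda=\{v\in S^2\mid\phi(\theta_i)T_j(\theta_i)v(\theta_i)=0\text{ for all }i\}.
\]
Explicitly, the conditions on $v=(v_1,v_2)$ are
\[
v_1(\theta_i)=b_i\lambda_i^j\,v_2(\theta_i)\quad(i\le s),\qquad v_2(\theta_i)=0\quad(i>s).
\]
The degrees of the two generators of $\Lambda$ add up to $2s-2$.

Suppose that $0\ne v\in\Lambda$ has degree at most $s-2$. Then $v_2\ne0$, since otherwise $v_1$ would have $s$ zeros. So $v$ has degree exactly $s-2$, and after scaling $v_2=\varpi$. By Lagrange interpolation, a form $v_1$ of degree $s-2$ with the required $s$ values exists if and only if
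\[
\sum_{i\le s}\frac{b_i\lambda_i^j\,\varpi(\theta_i)}{\prod_{i'\le s,\,i'\ne i}(\theta_i-\theta_{i'})}=0.
\]
The left side is $u_j$. So the generators of $\Lambda$ have degrees $s-2$ and $s$ if $u_j=0$, and both have degree $s-1$ otherwise.
\end{proof}

To pass to the maximal ideal, we link $(\phi_1,\phi_2)$ to a Frobenius power of $(x,y)$.

\begin{lem}\label{link}
Let $\Pi\subseteq\PP^1$ be finite, and let a nonzero row $\phi_P\in k^2$ be given for each $P\in\Pi$. For every sufficiently large power $r$ of $p$ there are coprime forms $\phi_1,\phi_2$ of degree $(r+1)/2$, with $(\phi_1,\phi_2)(P)$ proportional to $\phi_P$ for each $P\in\Pi$, and a squarefree form $h$ of degree $r-1$ without zeros in $\Pi$, such that
\[
(x^r,y^r):h=(\phi_1,\phi_2).
\]
\end{lem}

\begin{proof}
Linear changes of variables preserve $(x^r,y^r)$, so we may assume $\Pi\subseteq k$. After a change of basis in $k^2$, we may also assume $\phi_P=(1,y_P)$ for all $P$. Let $l=(r+1)/2\ge|\Pi|+2$. Choose distinct elements $\alpha_1,\dots,\alpha_l\in k\setminus\Pi$ and put $\phi_1=\prod(x-\alpha_iy)$.

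Let $W$ be the space of forms $\phi_2$ of degree $l$ for which there is a scalar $c$ with $\phi_2(P)=c\,y_P\phi_1(P)$ for all $P\in\Pi$. A general element of $W$ can be scaled so that $c=1$. The space $W$ contains all forms of degree $l$ that vanish on $\Pi$. Hence any three of the functionals $L_i(\phi_2)=\phi_2(\alpha_i)$ are linearly independent on $W$. If all $L_i(\phi_2)$ are nonzero, then $\phi_2$ is prime to $\phi_1$, and we define
\[
h=\sum_{i=1}^l\frac{(x-\alpha_iy)^{r-1}}{\phi_1'(\alpha_i)\,L_i(\phi_2)} .
\]
Here $\phi_1'$ is the derivative with respect to $x$.

We first compute the colon ideal. Since $(x-\alpha y)^{r-1}=\sum_m\alpha^mx^{r-1-m}y^m$, the summands of $h$ are linearly independent, so $h\ne0$. As $(x-\alpha y)^r\in(x^r,y^r)$, we have $\phi_1h\in(x^r,y^r)$. For the same reason, modulo $(x^r,y^r)$,
\[
\phi_2h\equiv y^l\sum_m\Big(\sum_i\frac{\alpha_i^m}{\phi_1'(\alpha_i)}\Big)x^{r-1-m}y^m .
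\]
The inner sum vanishes for $m\le l-2$, so the right side is divisible by $y^{2l-1}=y^r$. Thus $(\phi_1,\phi_2)\subseteq(x^r,y^r):h$. Both ideals define Artinian Gorenstein algebras of socle degree $r-1$, so they are equal.

It remains to show that $h$ is squarefree and has no zero in $\Pi$ when $\phi_2$ is general. The value of $h$ at a point of $\Pi\cup\{\infty\}$ is a rational function on $W$ with a pole along $L_1=0$, so it is nonzero in general.

Now fix $\theta\in k$ and let $J=\{i\mid\alpha_i\ne\theta\}$. Then
\[
h(\theta)=\sum_{i\in J}\frac{a_i}{L_i},\qquad h'(\theta)=\sum_{i\in J}\frac{a_i'}{L_i},
\]
where the constants $a_i,a_i'$ are nonzero and $a_i/a_i'=\alpha_i-\theta$. We claim that the common zeros of these two functions have codimension at least two in the open subset of $W$ where $h$ is defined.

If not, both functions vanish on an irreducible hypersurface $Y\subseteq W$ that is a cone and is not one of the hyperplanes $L_i=0$. Fix $i\in J$. Clearing denominators shows that $\prod_{i'\in J\setminus\{i\}}L_{i'}$ vanishes on $Y\cap\{L_i=0\}$, which has codimension two. So $Y$ contains $\{L_i=L_{i'}=0\}$ for some $i'\in J\setminus\{i\}$. At a general point of this subspace, the functions $L_iL_{i'}h(\theta)$ and $L_iL_{i'}h'(\theta)$ are regular, with linear parts
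\[
a_iL_{i'}+a_{i'}L_i\qquad\text{and}\qquad a_i'L_{i'}+a_{i'}'L_i .
\]
These are linearly independent, so the two functions cannot both vanish on a hypersurface through that point. This proves the claim.

Letting $\theta$ vary, we conclude that the $\phi_2$ for which $h$ has a multiple zero lie in a proper closed subset of $W$.
\end{proof}

\section{Hypersurfaces for which the Betti numbers do not cycle}\label{sec:fail}

We first compute the Hilbert series of $R/\fm^{[q]}$ for a class of reducible hypersurfaces. When $h_1=1$, this reduction to two variables is the one used in \cite{MT}. For a form $\omega\in S$ put
\[
\Pi_q(\omega)=(1-t)^2H_{S/(x^q,y^q,\omega)} .
\]

\begin{lem}\label{series}
Let $f=h_1(z^a-g)$, where $h_1,g\in S$ are nonzero forms and $\deg g=a$. Write $q=an+r$ with $0\le r<a$, and assume $n\ge1$. Then
\[
(1-t)^3H_{R/\fm^{[q]}}=(t^a-t^q)\,\Pi_q(h_1)+(1-t^r)\,\Pi_q(h_1g^{n+1})+(t^r-t^a)\,\Pi_q(h_1g^n).
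\]
\end{lem}

\begin{proof}
Put $B=S/(x^q,y^q)$ and $v=z^a$. Sorting the powers of $z$ by their exponents modulo $a$ gives
\[
R/\fm^{[q]}=\bigoplus_{0\le i<r}z^iU_{n+1}\ \oplus\bigoplus_{r\le i<a}z^iU_n,
\qquad U_m=B[v]/\big(v^m,h_1(v-g)\big).
\]
We have $U_m/h_1U_m=(B/h_1B)[v]/(v^m)$. Since $v^mB[v]\cap h_1B[v]=v^mh_1B[v]$, we also have
\[
h_1U_m\cong h_1B[v]\big/\big(v^mh_1,\,(v-g)h_1\big)\cong h_1B/h_1g^mB .
\]
Therefore
\[
H_{U_m}=\Big(\frac{1-t^{am}}{1-t^a}-1\Big)H_{B/h_1B}+H_{B/h_1g^mB}.
\]
Summing over $i$ gives the formula.
\end{proof}

\begin{thm}\label{detect}
Let $u_j=c_1\lambda_1^j+\dots+c_s\lambda_s^j$ with $c_i\in k$ and $\lambda_i\in k^*$. There are a squarefree form $f$ and integers $e_0,\tau\ge1$ with the following property. If $(1-t)^3H_{R/\fm^{[q]}}$ follows a finite model on a set $E$, then the terms $u_j$ with $j\gg0$ and $e_0+\tau j\in E$ are either all zero or all nonzero.

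In particular, this conclusion holds if the graded Betti numbers of $R/\fm^{[q]}$ follow a linear pattern on $E$.
\end{thm}

\begin{proof}
Take $w$, $\eta$, and the rows $\phi_P$ from Proposition~\ref{gap}. Apply Lemma~\ref{link} to the set of zeros of $\gamma\eta$ to obtain $r$, $\phi_1$, $\phi_2$, and $h$. Set
\[
a=r(w+1),\qquad g=\gamma h^{w+1},\qquad h_1=h\eta,\qquad
f=h\eta\,\big(z^{a}-\gamma h^{w+1}\big).
\]
Then $\deg g=a$. The form $z^a-g$ is irreducible by Eisenstein's criterion at a factor of $\gamma$, and $h\eta$ is squarefree. So $f$ is squarefree.

Define $e_0$ and $\tau$ by $r=p^{e_0}$ and $w^2=p^\tau$. Let $e=e_0+\tau j$ with $j\ge1$, and put $Q=w^{2j}$ and $n=n_j$. Then
\[
q=rQ=an+r,\qquad h_1g^n=h^Q\omega\quad\text{with }\omega=\gamma^n\eta .
\]
The purpose of the factor $h$ in $h_1$ is to make the exponent of $h$ here exactly $Q$.

By flatness of Frobenius, $(x^q,y^q):h^Q=(\phi_1^Q,\phi_2^Q)$. Hence
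\[
H_{S/(x^q,y^q,h^Q\omega)}=H_{S/(x^q,y^q)}+t^{Q(r-1)}\big(H_{S/(\phi_1^Q,\phi_2^Q,\omega)}-H_{S/(\phi_1^Q,\phi_2^Q)}\big).
\]
Comparing this with \eqref{numerator}, and using $Q(r-1)+2Q\deg\phi_1=2q$, we find that $(x^q,y^q,h^Q\omega)$ and $(\phi_1^Q,\phi_2^Q,\omega)$ have the same syzygy gap. By Proposition~\ref{gap}, the generating syzygies of $x^q,y^q,h_1g^n$ therefore have degrees $m\pm\epsilon_j$, where
\[
m=\tfrac12(3q+\deg h_1-r),\qquad
\epsilon_j=\begin{cases}1&\text{if }u_j=0,\\0&\text{if }u_j\ne0.\end{cases}
\]

Multiplying the third form by $g$ raises the least degree of a syzygy by an amount between $0$ and $a$. So the generating syzygies of $x^q,y^q,h_1g^{n+1}$ have degrees $m+a/2\pm\epsilon_j'$, with $\epsilon'_j$ bounded independently of $j$. The generating syzygies of $x^q,y^q,h_1$ have degrees at least $q$ and with sum $2q+\deg h_1$, so both degrees are $q+O(1)$.

It follows that every exponent in the formula of Lemma~\ref{series} is within a bounded distance of $0$, $q$, $3q/2$, or $2q$. The terms near $3q/2$ add up to $t^m(1-t^r)\,\Omega_j$, where
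\[
\Omega_j=t^{a/2}\big(t^{\epsilon_j'}+t^{-\epsilon_j'}\big)+\big(t^r+t^{2r}+\dots+t^{wr}\big)\big(t^{\epsilon_j}+t^{-\epsilon_j}\big).
\]
Consider the sum of the coefficients of $\Omega_j$ in degrees divisible by $r$. It is at least $2w$ if $\epsilon_j=0$, and at most $2$ if $\epsilon_j=1$. So $\Omega_j$ determines $\epsilon_j$.

Suppose that $(1-t)^3H_{R/\fm^{[q]}}$ follows a finite model $\sum t^{\nu q}Q_\nu$ on $E$. For large $j$ with $e_0+\tau j\in E$ we then have $t^m(1-t^r)\Omega_j=t^{3q/2}Q_{3/2}$. Hence $\Omega_j$, and with it $\epsilon_j$, is independent of such $j$.

For the last assertion, let $\beta_i$ be the Hilbert series of $F_i(q)\otimes_Rk$. By \eqref{periodic},
\[
(1-t)^3H_{R/\fm^{[q]}}=(1-t^d)(1-\beta_1+\beta_2)-\beta_3+\beta_4 .
\]
So a linear pattern gives a finite model.
\end{proof}

\begin{cor}\label{fail}
In Theorem~\ref{detect}, suppose that $\{j\mid u_j=0\}$ is infinite and has density zero. Then the following hold.
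\begin{enumerate}
\item The graded Betti numbers of $R/\fm^{[q]}$ do not cycle.
\item For all large $j$ with $u_j=0$, the exponent $e=e_0+\tau j$ satisfies $\ell(R/\fm^{[q]})>\chi_E(q)$, where $E$ is its class in Theorem~\ref{hk}.
\item There is no modulus for which $\ell(R/\fm^{[q]})$ is eventually a polynomial in $q$ on every residue class.
\end{enumerate}
Such a sequence $u_j$ exists whenever $k\ne\overline{\FF}_p$.
\end{cor}

\begin{proof}
If the Betti numbers cycled, then by Theorem~\ref{detect} the set $\{j\mid u_j=0\}$ would be eventually periodic. This proves (1).

Let $E$ be a class in Theorem~\ref{hk} that contains some exponent $e_0+\tau j$. Let $E'$ be the set of large $e\in E$ with $\ell(R/\fm^{[q]})=\chi_E(q)$. For $e\in E'$ the inequality $H_{R/\fm^{[q]}}\ge\Psi_q$ must be an equality, so Theorem~\ref{detect} applies to $E'$. Since $E\setminus E'$ has density zero, $E'$ contains infinitely many exponents $e_0+\tau j$ with $u_j\ne0$. Hence it contains only finitely many with $u_j=0$. This proves (2).

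If the length were eventually a polynomial in $q$ on an arithmetic progression contained in $E$, that polynomial would agree with $\chi_E$ infinitely often, and so would equal it. Thus (3) follows from (2).

Finally, if $\xi\in k$ is transcendental over $\FF_p$, then Lech's sequence
\[
u_j=(1+\xi)^j-\xi^j-1
\]
vanishes exactly when $j$ is a power of $p$.
\end{proof}

\section{Examples}\label{sec:examples}

The first example explains why the definition of a linear pattern allows several slopes. The second shows that the exceptional set can be much larger than the one obtained from Lech's sequence.

\begin{exa}\label{xyz}
Let $f=xyz$ and $I=\fm$, in any characteristic. For $q>1$ the syzygies of $x^q,y^q,z^q$ are minimally generated by the three Koszul relations, the relation $yz\cdot x^q=0$, and its two analogues. Thus
\[
F_2(q)=R(-q-2)^3\oplus R(-2q)^3,\qquad\ell(R/\fm^{[q]})=3q^2-3q+1 .
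\]
No single shift carries one Betti table to the next, in contrast with the very general hypersurfaces of \cite{MRR}, where the slope of the tail is $3/2$.
\end{exa}

\begin{exa}
Let $p$ be odd and $l\ge1$, and let $\xi_0,\dots,\xi_l\in k$ be algebraically independent over $\FF_p$. Following an example of Derksen \cite{Der}, put
\[
u_j=\sum_{\emptyset\ne J\subseteq\{0,\dots,l\}}(-1)^{l+1-|J|}\Big(\sum_{i\in J}\xi_i\Big)^j .
\]
For $j\ge1$ this is the sum of those terms of $(\xi_0+\dots+\xi_l)^j$ that involve every variable. By Lucas's theorem it vanishes exactly when the sum of the base $p$ digits of $j$ is at most $l$. These $j$ form an infinite set of density zero.

Corollary~\ref{fail} gives a reduced plane curve whose Hilbert-Kunz function exceeds its generic value at $e=e_0+\tau j$ for all large such $j$. For this curve, the set $Z$ in Theorem A contains at least a constant times $(\log n)^l$ elements below $n$, for all large $n$.
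\end{exa}

\end{document}
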